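\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathcal{N}}
\def\W{\mathsf{W}}
\def\w{\mathsf{w}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\F}{F}

\begin{document}

\title{Regularization by general Gaussian perturbations,\\ and the Wegner estimate at weak disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the mean spectral density of $A+V$, where $A$ is any Hermitian matrix and $V$ is Gaussian with general covariance. The bound identifies the best constant in the Wegner estimate, up to logarithms, for a class of covariances which includes diagonal disorder, the GUE, and all Gaussian series with positive semidefinite coefficients. For a stabilized form of the estimate it does so for every covariance. We then take up a question of Aizenman, Peled, Schenker, Shamis and Sodin on the density of states of $A+\lambda V$ at small $\lambda$, when that of $A$ is bounded. For GOE and GUE perturbations it stays bounded. For diagonal disorder, Wegner's $\lambda^{-1}$ improves to $\lambda^{-3/8}$ up to logarithms, and the exponent $3/8$ is optimal. If the density of states of $A$ is bounded at each site, only the logarithms remain.
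\end{abstract}

\section{Introduction}

Noise prevents the eigenvalues of an Hermitian matrix from accumulating at a prescribed energy. Write $\N(I;H)$ for the number of eigenvalues of $H$ in an interval $I$, and let $V^{\rm diag}$ be diagonal with independent standard Gaussian entries. Wegner's estimate \cite{W} gives, for every $N\times N$ Hermitian $A$,
\begin{equation}\label{eq:weg}
\E\,\N(I;A+\lambda V^{\rm diag})\le \lambda^{-1}N|I| .
\end{equation}
Aizenman, Peled, Schenker, Shamis and Sodin \cite{APSSS} proved the same bound, up to a constant, for GOE and GUE perturbations (normalized so that the off-diagonal entries have variance $1/N$). Their proof is unrelated to Wegner's, and rests on the invariance of the ensembles. They asked whether, in either setting, the factor $\lambda^{-1}$ can be improved when $A$ itself has a bounded density of states.

In this paper both estimates are placed within one inequality, which applies to general covariances and leads to an answer to that question.

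By a \emph{Gaussian matrix} we mean $V=\sum_{i=1}^n g_iM_i$, where the $M_i$ are Hermitian and the $g_i$ are independent standard real Gaussians. We write $\|\cdot\|$ and $\|\cdot\|_{\F}$ for the operator and Frobenius norms, $\tr$ for the normalized trace, $\one_I(H)$ for spectral projections, and $\sigma(X)=\|\E XX^*\|^{1/2}$. Positive constants $C,c$ may change from line to line.

\begin{thm}\label{thm:main}
Let $V=\sum g_iM_i$ and $Y=\sum g_iM_i'$ be Gaussian matrices, possibly of different sizes, such that
\[ T:=\E[V\otimes Y]=\sum_i M_i\otimes M_i'\ \ge 0 . \]
Then for every Hermitian $A$ and every interval $I$,
\begin{equation}\label{eq:main}
\big\|T^{1/2}\big(\E\,\one_I(A+V)\otimes 1\big)T^{1/2}\big\|\le 16\,(\E\|Y\|^2)^{1/2}\,|I| .
\end{equation}
\end{thm}

The auxiliary matrix $Y$ is at our disposal. For scalar $Y$ the theorem is the familiar spectral averaging along one monotone direction. The gain comes from matrix-valued $Y$, and the next theorem shows that little else is to be gained.

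Let $V_m=V\oplus\dots\oplus V$ consist of $m$ copies of the same sample, and let $P_1$ project onto the first copy. Set
\[ \W_m(V)=\sup_{A,I}\frac{\E\Tr P_1\one_I(A+V_m)}{|I|},\qquad \W_\infty=\sup_m\W_m, \]
where $A$ ranges over all Hermitian $Nm\times Nm$ matrices. Thus $\W_1$ is the best constant in the Wegner estimate for $V$. Its stabilized version $\W_\infty$ allows the base matrix to act also on an internal degree of freedom. These constants will be compared with
\[ \w_m(V)=\max_{1\le k\le N}\frac{k}{\sigma_{k,m}},\qquad
\sigma_{k,m}=\inf\sigma\Big(\sum_{j=1}^m\Gamma_j^*V\Gamma_j\Big),\qquad \w_\infty=\sup_m\w_m . \]
The infimum is over $N\times k$ matrices $\Gamma_j$ with $\Gamma_1^*\Gamma_1=1$. In particular, $\sigma_{k,1}$ is the least size of the noise on a $k$-dimensional subspace. We say that $V$ is of \emph{positive type} if $\E\Tr (BVBV)\ge0$ for all Hermitian $B$.

\begin{thm}\label{thm:const}
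Let $V$ be an $N\times N$ Gaussian matrix. With an absolute constant $C$:
\begin{enumerate}
\item (Any covariance)
\[ \frac{\w_\infty}{2\pi}\le \W_\infty\le C\log^{3/2}(2N)\,\w_\infty . \]
\item (Positive type) If $V$ is of positive type, then
\[ \frac{\w_1}{2\pi}\le \W_1\le C\log^{3/2}(2N)\,\w_1 . \]
\item (Normalized noise) If $V$ is of positive type and $\E V^2=1$, then for all $A$, $I$,
\begin{equation}\label{eq:pos}
\E\,\N(I;A+V)\le 16\,(\E\|V\|^2)^{1/2}N|I|\le C\sqrt{\log 2N}\;N|I| .
\end{equation}
\end{enumerate}
\end{thm}

We turn to weak disorder. Let $A$ be an Hermitian matrix indexed by a set $\Lambda\subset\Z^d$ of $N$ sites. For $0<\lambda\le 1/2$ put
\[ R=\min\Big\{N,\ \max_x\sum_y|A_{xy}|\,|x-y|\Big\},\qquad \ell=\log\frac{2+R}{\lambda}. \]
Every matrix is admissible, with $\ell\le\log((2+N)/\lambda)$. For bounded hopping of finite range, $\ell\le C\log(1/\lambda)$ in every volume. We assume that the density of states of $A$ is bounded at resolution $\lambda^2$, the bound being normalized to $1$:
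\begin{equation}\label{eq:hyp}
\N(J;A)\le N|J|\quad\text{for all intervals $J$ with $|J|\ge\lambda^2$.}
\end{equation}

\begin{thm}\label{thm:weak}
Under \eqref{eq:hyp} the following hold for every interval $I$, with $C$ depending only on $d$.
\begin{enumerate}
\item (Diagonal disorder)
\[ \E\,\N(I;A+\lambda V^{\rm diag})\le C\ell^2\,\lambda^{-3/8}\,N|I| . \]
\item (Bound at each site) If moreover $\one_J(A)_{xx}\le|J|$ for all $x$ and $|J|\ge\lambda^2$, then
\[ \E\,\N(I;A+\lambda V^{\rm diag})\le C\ell^2\,N|I| . \]
\item (Invariant ensembles) If $N\ge\lambda^{-5}$, and either $V$ is GUE, or $V$ is GOE and $A$ is real, then
\[ \E\,\N(I;A+\lambda V)\le C\,N|I| . \]
\end{enumerate}
The exponent in part 1 is optimal. For every small $\lambda$ there are arbitrarily large real matrices $A$ satisfying \eqref{eq:hyp}, with $d=1$ and $\ell\le C\log(1/\lambda)$, and an interval $I$, for which
\begin{equation}\label{eq:low}
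\E\,\N(I;A+\lambda V^{\rm diag})\ge \frac{c\,\lambda^{-3/8}}{\log(1/\lambda)}\,N|I| .
\end{equation}
\end{thm}

\paragraph{Applications}
Every series with $M_i\ge0$ is of positive type. For example, let $u_1,\dots,u_n$ be a tight frame of vectors of equal length, and let $V$ be the multiple of $\sum g_iu_iu_i^*$ with $\E V^2=1$. Averaging along the identity direction gives the constant $N^{3/2}$, whereas \eqref{eq:pos} gives $N\sqrt{\log N}$.

Next, let $V$ have independent entries up to Hermitian symmetry, circularly symmetric off the diagonal, with variances $s_{xy}$. It is of positive type exactly when the matrix $(s_{xy})$ is positive semidefinite. If also $\sum_ys_{xy}=1$ and $s_{xy}\le1/\log N$, then $\E\|V\|^2\le C$ by \cite{BvH}, and \eqref{eq:pos} gives $CN|I|$. This includes the GUE, and band matrices with such profiles on arbitrary graphs.

Bounds on $\W_1$ also control the inverse of $H=A+V$:
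\[ \P\{\|H^{-1}\|_{\F}\ge t\,\W_1\}\le 4/t . \]
Indeed, an eigenvalue lies within $(t\W_1)^{-1}$ of zero with probability at most $2/t$, and the remaining eigenvalues contribute at most $2t\W_1^2$ to $\|H^{-1}\|_{\F}^2$ in the mean.

Finally, for translation invariant $A$ on a discrete torus (which folds into $\Z^d$, preserving finite range), the hypothesis of part 2 of Theorem~\ref{thm:weak} is the same as \eqref{eq:hyp}. Hence the Gaussian Anderson model on $\Z^d$, $d\ge3$, has density of states $O(\log^2(1/\lambda))$ at all energies, including van Hove points and band edges.

\paragraph{Relation with previous results}
The estimate of \cite{APSSS} was extended in \cite{PSSS} to matrices containing independent GOE or GUE blocks. For general Gaussian matrices, Nie \cite{Nie} bounded the least singular value up to powers of $N$. The comparison with free probability in \cite{BBvH} holds at a resolution set by the covariance; it does not reach arbitrarily short intervals.

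At weak disorder, H\"older bounds on the integrated density of states which are uniform in $\lambda$ were obtained in \cite{Sch,HKS}; see also \cite{FH}. Such bounds do not control the density itself. For the lattice Laplacian, the resolvent is analyzed in \cite{BDH2} at heights somewhat below $\lambda^2$, and absolutely continuous spectrum on an interval, for uniform disorder and $d\ge3$, is the subject of the preprint \cite{OAI}. For the GUE and norm-bounded $A$, the large-$N$ form of part 3 of Theorem~\ref{thm:weak} is close to results of Shcherbina \cite{Shch}.

Theorem~\ref{thm:main} rests on the Putnam--Kato inequality for positive commutators \cite{Put,Kato}, which Howland \cite{How} applied to spectral averaging. Letting the conjugate operator act on a second tensor factor is modelled on Voiculescu's dual systems in free probability \cite{Voi}. The additional ingredient here is a truncation which makes that operator bounded and keeps the commutator positive. The control of a Born series by the noncommutative Khintchine inequality follows Black, Drogin and Hern\'andez \cite{BDH1,BDH2}. Site-dependent self-consistent damping is familiar from the matrix Dyson equation, and appears also in \cite{OAI}.

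\section{Subspace bounds}\label{sec:sub}

Theorem~\ref{thm:main} is a special case of the following lemma, which is proved in Section~\ref{sec:tech}. For $x,p\in\R^n$ write $H(x)=A+\sum x_iM_i$ and $Y(p)=\sum p_iM_i'$.

\begin{lemma}\label{lem:key}
Assume $T\ge0$. Let $f\in L^2(\R^n)$ have norm one and unitary Fourier transform $\hat f$, and suppose that $K^2=\int\|Y(p)\|^2|\hat f(p)|^2dp$ is finite. Then for every vector $\phi$,
\[ \int|f(x)|^2\,\big\|(\one_I(H(x))\otimes1)T^{1/2}\phi\big\|^2dx\le32K\,|I|\,\|\phi\|^2 . \]
\end{lemma}

If $f$ is the square root of the standard Gaussian density, then $|\hat f|^2$ is the Gaussian density of variance $1/4$. So $2K=(\E\|Y\|^2)^{1/2}$, and \eqref{eq:main} follows. Note the following consequence: if $T\ge\Phi\Phi^*$, then $\Phi=T^{1/2}\phi$ with $\|\phi\|\le1$, and therefore
\begin{equation}\label{eq:vec}
\langle\Phi,(\E\,\one_I(A+V)\otimes1)\Phi\rangle\le16(\E\|Y\|^2)^{1/2}|I| .
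\end{equation}

We use the noncommutative Khintchine inequality \cite{LP,vH} in this form: a Gaussian matrix $X$ of size $k$ satisfies
\begin{equation}\label{eq:nck}
(\E\|X\|^p)^{1/p}\le C\sqrt{p+\log k}\;\sigma(X),\qquad p\ge2 .
\end{equation}
We also identify $\C^N\otimes\C^k$ with the $N\times k$ matrices. For Hermitian $X$, the operator $M\otimes\bar X$ then acts by $\Gamma\mapsto M\Gamma X$.

\begin{proof}[Proof of Theorem~\ref{thm:const}, part 3]
Take $Y=\bar V$, so that $T(B)=\E VBV$. This operator is self-adjoint and commutes with $B\mapsto B^*$. Hence positive type is equivalent to $T\ge0$. Since $T(1)=1$, we have $T\ge\Phi\Phi^*$ with $\Phi=N^{-1/2}\cdot1$. Now apply \eqref{eq:vec} and \eqref{eq:nck}.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $A$ be Hermitian, $H=A+\lambda V$, and $B\ge0$.
\begin{enumerate}
\item If $V=V^{\rm diag}$, $B$ is supported on $k$ sites, and $w\ge0$ is diagonal, then
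\[ \E\Tr\big(\one_I(H)\,w^{1/2}Bw^{1/2}\big)\le\frac{C|I|}{\lambda}\sqrt{\log2k}\;\|B\|^{1/2}\sum_xw_xB_{xx}^{1/2} . \]
\item If $V$ is GUE, or if $V$ is GOE and $B$ is real, then
\[ \E\Tr\big(\one_I(H)B\big)\le\frac{C|I|}{\lambda}\big(N\|B\|\Tr B\big)^{1/2} . \]
\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose $u_x\in\C^k$ with $\langle u_x,u_y\rangle=B_{yx}$, and restrict all sums to $u_x\ne0$. Take $M_x=\lambda e_xe_x^*$ and $M_x'=u_xu_x^*/\|u_x\|$. Then $T\ge0$ and $\sigma(Y)^2=\|\sum u_xu_x^*\|=\|B\|$. The vector $e_x\otimes u_x$ is an eigenvector of $T$ with eigenvalue $\lambda\|u_x\|$. Consequently
\[ \Phi:=\sum_xw_x^{1/2}e_x\otimes u_x=T^{1/2}\phi,\qquad\|\phi\|^2=\lambda^{-1}\sum_xw_xB_{xx}^{1/2}. \]
The quantity to be bounded equals $\langle\Phi,(\E\one_I(H)\otimes1)\Phi\rangle$, so \eqref{eq:main} and \eqref{eq:nck} give the claim.

2. Suppose first that $B$ is a projection of rank $k$. By invariance we may take it to be the projection onto the first $k$ coordinates. Let $V'$ be the corresponding corner of $V$, and let $\Phi=\sum_{a\le k}e_a\otimes e_a$. For the GUE take $Y=\overline{V'}$; then $\E[V\otimes Y]=\Phi\Phi^*/N$. For the GOE take $Y=V'+\frac12(\Tr V')1$. Then $\E[V\otimes Y]$ is supported on $\C^k\otimes\C^k$, where it equals $(\Phi\Phi^*+\mathcal S+1)/N$, with $\mathcal S$ the exchange of the two factors. In both cases $T\ge\lambda\Phi\Phi^*/N$ and $\E\|Y\|^2\le Ck/N$, so \eqref{eq:vec} gives the claim. For general $B$, write $B=\int_0^{\|B\|}\one_{(t,\infty)}(B)\,dt$ and apply the Cauchy--Schwarz inequality in $t$.
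\end{proof}

\section{The best constant}

This section proves parts 1 and 2 of Theorem~\ref{thm:const}. Put $\sigma_{k,\infty}=\inf_m\sigma_{k,m}$. By compression, $\sigma_{k,m}$ is nondecreasing in $k$.

\medskip\noindent{\bf Lower bound.}
We show that $\W_m\ge\w_m/(2\pi)$ for every $m$. Stack admissible $\Gamma_1,\dots,\Gamma_m$ into an $Nm\times k$ matrix $\Gamma$. Put $X=\Gamma^*V_m\Gamma$ and $S=\Gamma^*\Gamma\ge1$, and let $P$ project onto the range of $\Gamma$. For real $u$ take $A=s(1-P)-u\,\Gamma S^{-2}\Gamma^*$. As $s\to\infty$,
\[ (A+V_m-i\eta)^{-1}\longrightarrow\Gamma(X-u-i\eta S)^{-1}\Gamma^* . \]
Since $\Gamma^*P_1\Gamma=1$, the definition of $\W_m$ gives
\[ \E\operatorname{Im}\Tr(X-u-i\eta S)^{-1}\le\pi\W_m,\qquad u\in\R,\ \eta>0 . \]
The left side extends to a bounded harmonic function of $u$ in the upper half-plane, so the bound holds also at $u=iv$, $v>0$. Letting $\eta\to0$ and using Jensen's inequality, we get $kv/(\sigma(X)^2+v^2)\le\pi\W_m$. Now let $v\downarrow\sigma(X)$.

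\medskip\noindent{\bf Upper bound.}
Fix $m$, $A$ and $I$. Let $D$ be the first $N\times N$ block of $|I|^{-1}\E\one_I(A+V_m)$, with eigenvalues $\tau_1\ge\tau_2\ge\cdots$. We claim that
\begin{equation}\label{eq:tau}
\tau_k\,\sigma_{\lceil k/2\rceil,\infty}\le C\sqrt{\log2N} .
\end{equation}
This gives $\Tr D\le C\sqrt{\log2N}\,\w_\infty\sum_{k\le N}k^{-1}$, which proves part 1.

Assume $\tau_k>0$, and choose an $N\times k$ isometry $\Gamma_1$ with $D\ge\tau_k\Gamma_1\Gamma_1^*$. The $k\times k$ Gaussian matrices in the variables $g_i$ form a finite-dimensional real space, with inner product $\langle X,X'\rangle=\E\tr XX'$. On it $\sigma$ is a norm; denote the dual norm by $\sigma^*$. Let $X_0=\Gamma_1^*V\Gamma_1$, and let $\mathcal P$ be the convex cone generated by all $\Gamma^*V\Gamma$, with $\Gamma$ of size $N\times k$.

For $T=\E[V\otimes\bar X]$ we have
\[ \langle\Gamma,T\Gamma\rangle=k\langle\Gamma^*V\Gamma,X\rangle . \]
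Thus $T\ge0$ exactly when $X$ belongs to the dual cone of $\mathcal P$. For such $X$, apply Theorem~\ref{thm:main} to $V_m$ and $Y=\bar X$, and compress to the first copy. With $\Pi=\Gamma_1\Gamma_1^*\otimes1$ we obtain
\[ \tau_k\langle X_0,X\rangle\le\tau_k\|\Pi T\Pi\|\le\|T^{1/2}(D\otimes1)T^{1/2}\|\le C\sqrt{\log2N}\,\sigma(X). \]
By the separation theorem, there is $X_1\in X_0+\mathcal P$ with $\sigma^*(X_1)\le C\sqrt{\log2N}/\tau_k$.

To pass from $\sigma^*$ to $\sigma$, let $X$ maximize $\langle X_1,X\rangle$ under the convex constraint $\E X^2\le1$. The constraint is strictly feasible, so there is a Lagrange multiplier, a deterministic matrix $\rho\ge0$, with
\[ X_1=\rho X+X\rho,\qquad\tr\rho(1-\E X^2)=0 . \]
Therefore $\sigma^*(X_1)=2\tr\rho$. The projection $q=\one_{[0,2\tr\rho]}(\rho)$ has rank at least $k/2$ and commutes with $\rho$, so
\[ \sigma(qX_1q)\le2\|q\rho\|\le2\sigma^*(X_1). \]
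The compression of $X_1$ to the range of $q$ is admissible in the definition of $\sigma_{\operatorname{rank}q,\infty}$. This proves \eqref{eq:tau}.

\medskip\noindent{\bf Positive type.}
Let $V$ be of positive type, let $\Gamma_1$ be any $N\times k$ isometry, and define $X_0$ as above. With $B=\Gamma_1\Gamma^*$,
\[ k\langle X_0,\Gamma^*V\Gamma\rangle=\E\Tr VBVB^*\ge0 . \]
Hence $\E\tr X_0^2\le\E\tr X_1^2\le\sigma(X_1)^2$ for all $X_1\in X_0+\mathcal P$. Compress $X_0$ to the spectral subspace on which $\E X_0^2\le2\E\tr X_0^2$, whose dimension is at least $k/2$. This shows that $\sigma_{\lceil k/2\rceil,1}\le\sqrt2\,\sigma_{k,\infty}$, whence $\w_\infty\le2\sqrt2\,\w_1$. Part 2 now follows from part 1 and the lower bound for $m=1$.\qed

\section{Weak diagonal disorder}\label{sec:diag}

We prove parts 1 and 2 of Theorem~\ref{thm:weak}. Let $H=A+\lambda V$ with $V=V^{\rm diag}$, and put $\mu=C_0\sqrt\ell\,\lambda$, where $C_0\ge1$ is a large constant fixed below. We may assume $\mu\le1$, since otherwise \eqref{eq:weg} suffices. After subdividing $I$ and shifting $A$, we may also assume $I\subset[-\lambda^2/4,\lambda^2/4]$. A dyadic decomposition shows that \eqref{eq:hyp} implies
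\begin{equation}\label{eq:log}
\Tr|A-i\lambda^2|^{-1}\le C\ell N ,
\end{equation}
and that in part 2 the diagonal entries of $|A-i\eta|^{-1}$ are at most $C_1\ell$ for all $\eta\ge\lambda^2$. We take $C_1\ge1$.

The plan is to write each eigenvector as the image of itself under a damped resolvent, and then to apply Lemma~\ref{lem:sub} with $B$ built from that resolvent. Such a $B$ depends on the disorder. The next lemma allows for this.

\begin{lemma}\label{lem:poly}
Let $F(V)$ be a matrix-valued polynomial in the entries of $V$, whose columns vanish outside a fixed set of $k$ sites. Let $\tilde V=V+V'+iV''$, where $V',V''$ are independent copies of $V$. For deterministic diagonal $w\ge0$,
\[ \E\|F(V)w^{1/2}\one_I(H)\|_{\F}^2\le\frac{C|I|}{\lambda}\sqrt{\log2k}\;\E\Big[\|F(\tilde V)\|\sum_xw_x\|F(\tilde V)e_x\|\Big]. \]
\end{lemma}

\begin{proof}
The entries of $V'+iV''$ are independent and rotation invariant in $\C$, so $\E[F(\tilde V)\mid V]=F(V)$. By Jensen's inequality, replacing $F(V)$ by $F(\tilde V)$ can only increase the left side. Conditionally on $\tilde V$, the matrix $V$ is distributed as $\frac12\operatorname{Re}\tilde V+2^{-1/2}V^{\rm diag}$. Apply part 1 of Lemma~\ref{lem:sub} conditionally, with $B=F(\tilde V)^*F(\tilde V)$.
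\end{proof}

\noindent{\bf Reduction to cubes.}
If $R=N$, use the single function $\chi=1$, supported on $\Lambda$. Otherwise let $L=\lceil C(1+R)\lambda^{-4}\rceil$ and $\theta(t)=\cos(\pi t/2)\one_{|t|<1}$, and set
\[ \chi_j(x)=\prod_{i=1}^d\theta\Big(\frac{x_i-a_i}{L}-j_i\Big),\qquad \Lambda_j=\Lambda\cap\big(a+Lj+(-L,L]^d\big),\qquad j\in\Z^d . \]
The shift $a\in\Z^d$ is chosen below. We have $\sum\chi_j^2=1$, $\sum|\Lambda_j|\le2^dN$, and $\log(2|\Lambda_j|)\le C\ell$ for nonempty $\Lambda_j$. Also $\sum_j|\chi_j(x)-\chi_j(y)|^2\le C|x-y|^2/L^2$. Minkowski's inequality and the Schur test then give, for unit vectors $\psi$,
\begin{equation}\label{eq:comm}
\Big(\sum_j\|[A,\chi_j]\psi\|^2\Big)^{1/2}\le CR/L\le\lambda^2/4 .
\end{equation}

Let $V_j=V\one_{\Lambda_j}$. In part 2 put $A_j=A$. In part 1 let $A_j$ be the restriction of $A$ to $\Lambda_j$, and put $t_j=\Tr|A_j-i\lambda^2|^{-1}$. The cubes split into $2^d$ tilings. If $A'$ is the direct sum of the $A_j$ over one tiling, then the trace norm of $A-A'$, averaged over $a$, is at most $CNR/L$. The function $u\mapsto|u-i\lambda^2|^{-1}$ is $\lambda^{-4}$-Lipschitz. By Lidskii's inequality and \eqref{eq:log}, we can therefore choose $a$ so that
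\begin{equation}\label{eq:tj}
\sum_jt_j\le C\ell N .
\end{equation}

\medskip\noindent{\bf The damping.}
Fix $j$, which is mostly omitted from the notation. For a positive diagonal matrix $\eta$ on the space of $A_j$, define
\[ S=|\eta^{-1/2}A_j\eta^{-1/2}-i|^{-1/2},\qquad\Gamma=\eta^{-1/2}S,\qquad Q=\Gamma\Gamma^* . \]
Then $0<S\le1$, and $G_0:=(A_j-i\eta)^{-1}=\Gamma U\Gamma^*$ with $U$ unitary. We choose a deterministic $\eta$ such that, for all $x$,
\begin{equation}\label{eq:damp}
\lambda^2\le\eta_x\le C\ell,\qquad\mu^2Q_{xx}\le\eta_x .
\end{equation}
In part 2 take the scalar $\eta=C_1\ell\mu^2$. Then $Q=|A-i\eta|^{-1}$, and \eqref{eq:damp} holds. In part 1 put $\eta_0=\mu^{3/2}$ and take a solution of
\begin{equation}\label{eq:fix}
\eta_x=\eta_0+\mu^2Q_{xx},\qquad x\in\Lambda_j .
\end{equation}
Since $0\le Q_{xx}\le1/\eta_x$, Brouwer's theorem provides one in $[\eta_0,\eta_0+\mu^2/\eta_0]^{\Lambda_j}$. It satisfies $\eta_x\le\eta_0+\mu^2/\eta_x$, so $\eta_0\le\eta_x\le2\mu$, and \eqref{eq:damp} holds again.

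\medskip\noindent{\bf The Born series.}
Let $G=(A_j+\lambda V_j-i\eta)^{-1}$, so that $\|G\|\le\lambda^{-2}$. If $H\psi=e\psi$ with $e\in I$ and $\|\psi\|=1$, then
\[ \chi_j\psi=-iG\eta\chi_j\psi+G\big(e\chi_j\psi+[A,\chi_j]\psi\big), \]
where in part 1 the commutator term is restricted to $\Lambda_j$. By \eqref{eq:comm}, the last terms have norm at most $1/2$ in the $\ell^2$ sum over $j$. Hence $1\le4\sum_j\|G\eta\chi_j\psi\|^2$.

Put $q=\lceil10\ell\rceil$ and expand
\[ G=\sum_{r<q}G_0(-\lambda V_jG_0)^r+G(-\lambda V_jG_0)^q . \]
Define two polynomials in $V$, with $X=\lambda\Gamma^*V_j\Gamma$:
\begin{align*}
F_1&=\sum_{r<q}G_0(-\lambda V_jG_0)^r\eta^{1/2}\chi_j=\Gamma ZS\chi_j,\qquad Z=\sum_{r<q}(-UX)^rU,\\
F_2&=\lambda^{-2}(\lambda V_jG_0)^q\eta^{1/2}\chi_j=\lambda^{-1}V_j\Gamma U(XU)^{q-1}S\chi_j .
\end{align*}
Summing over the eigenvectors with eigenvalues in $I$ gives
\begin{equation}\label{eq:count}
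\N(I;H)\le8\sum_j\Big(\|F_1\eta^{1/2}\one_I(H)\|_{\F}^2+\|F_2\eta^{1/2}\one_I(H)\|_{\F}^2\Big).
\end{equation}

By \eqref{eq:damp},
\[ \E X^2=\lambda^2\Gamma^*\operatorname{diag}(Q_{xx}\one_{x\in\Lambda_j})\Gamma\le(\lambda/\mu)^2S^2\le(C_0^2\ell)^{-1}. \]
Moreover, $X$ is supported on a fixed subspace of dimension at most $|\Lambda_j|$. Let a tilde denote evaluation at $\tilde V$. By \eqref{eq:nck} we can fix $C_0$ so that $(\E\|\tilde X\|^{4q})^{1/4q}\le1/2$. Using also $\|\Gamma\|\le\lambda^{-1}$ and $\E\|\tilde V_j\|^4\le C\ell^2$, we get
\[ \E\|\tilde Z\|^2\le4,\qquad\E\|\tilde F_2\|^2\le C\ell\lambda^{-4}4^{-q} . \]
Since $4^{-q}\le\lambda^5e^{-5\ell}$, Lemma~\ref{lem:poly} bounds the mean of the $F_2$ term in \eqref{eq:count} by $C|I||\Lambda_j|$. It bounds the mean of the $F_1$ term by $C|I|\,\mathcal E_j$, where
\begin{equation}\label{eq:Ej}
\mathcal E_j=\frac{\ell}{\mu}\,(\min_x\eta_x)^{-1/2}\;\E\Big[\|\tilde Z\|\sum_{x\in\Lambda_j}\eta_x\|\tilde F_1e_x\|\Big].
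\end{equation}

\medskip\noindent{\bf Proof of part 2.}
Here $\|\tilde F_1e_x\|\le\|\tilde Z\|\eta^{-1/2}\|Se_x\|=\|\tilde Z\|Q_{xx}^{1/2}$. Thus
\[ \mathcal E_j\le C\ell\mu^{-1}\eta^{1/2}\ell^{1/2}|\Lambda_j|\le C\ell^2|\Lambda_j|, \]
and summation over $j$ completes the proof.

\medskip\noindent{\bf Proof of part 1.}
We have $\|\tilde F_1\|_{\F}\le\|\tilde Z\|(\Tr Q)^{1/2}$, so by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:Ej2}
\mathcal E_j\le4\ell\mu^{-1}\eta_0^{-1/2}\Big(\sum_x\eta_x^2\Big)^{1/2}(\Tr Q)^{1/2} .
\end{equation}
The ordered singular values of $\eta^{-1/2}A_j\eta^{-1/2}$ dominate those of $A_j/(2\mu)$. Therefore
\[ \Tr\eta Q=\Tr S^2\le2\mu\Tr|A_j-2i\mu|^{-1}\le2\mu t_j . \]
Multiplying \eqref{eq:fix} by $\eta_x$ and summing yields
\begin{equation}\label{eq:eta2}
\sum_x\eta_x^2\le\eta_0^2|\Lambda_j|+2\mu^2\Tr\eta Q\le\mu^3(|\Lambda_j|+4t_j).
\end{equation}

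To bound $\Tr Q$ we use the geometric mean of positive matrices,
\[ B\,\#\,B'=B^{1/2}(B^{-1/2}B'B^{-1/2})^{1/2}B^{1/2}, \]
which is monotone in both arguments \cite{Ando}. It gives
\[ Q^{-1}=\eta\,\#\,(A_j\eta^{-1}A_j+\eta)\ \ge\ \eta_0\,\#\,\Big(\frac{A_j^2}{2\mu}+\eta_0\Big)=\Big(\frac{\eta_0}{2\mu}\Big)^{1/2}(A_j^2+2\mu\eta_0)^{1/2} . \]
As $2\mu\eta_0\ge\lambda^4$, it follows that $\Tr Q\le\sqrt2\,\mu^{-1/4}t_j$. Insert this and \eqref{eq:eta2} in \eqref{eq:Ej2}:
\[ \mathcal E_j\le C\ell\,\mu^{-1-\frac34+\frac32-\frac18}(|\Lambda_j|+t_j)=C\ell\,\mu^{-3/8}(|\Lambda_j|+t_j). \]
Now sum over $j$, using \eqref{eq:tj} and $\mu\ge\lambda$.\qed

\section{Optimality of the exponent}

We prove \eqref{eq:low}. The matrix $A$ will be block diagonal. Each block has a pair of eigenvalues of order $\lambda^{5/4}$, and the disorder moves one of them into a much narrower window around zero.

Let $\lambda$ be small, and put
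\[ \kappa=4\sqrt{\log(1/\lambda)},\qquad n_1=\lceil\lambda^{-1/4}\rceil,\qquad n_2=\lceil\lambda^{-5/4}\rceil . \]
A block is an interval of $n_1+n_2$ sites, divided into groups of sizes $n_1$ and $n_2$. Let $P_1,P_2$ now denote the coordinate projections onto the groups, and let $\varphi_1,\varphi_2$ be the positive constant unit vectors on them. The block of $A$ is
\[ s(\varphi_1\varphi_2^*+\varphi_2\varphi_1^*)+a\,\varphi_2\varphi_2^*+\sum_{i=1,2}b_i(P_i-\varphi_i\varphi_i^*), \]
with parameters
\begin{equation}\label{eq:box}
s\in[4/n_2,8/n_2],\qquad b_1\in[\kappa\lambda,2\kappa\lambda],\qquad b_2\in[2,4],
\end{equation}
and with $a=a(s,b_1)$ given in \eqref{eq:a}.

With probability $1-o(1)$, all sites of the block have $|V_x|\le\kappa/2$. Condition on this event; the $V_x$ remain independent and symmetric. For $i=1,2$ define
\[ \psi_i=(1+\lambda V/b_i)^{-1}\varphi_i,\qquad\delta_i=\langle\varphi_i,\psi_i\rangle-1 . \]
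Then $\big(b_i(P_i-\varphi_i\varphi_i^*)+\lambda V\big)\psi_i=-b_i\delta_i\varphi_i$.

The number $\delta_i$ is the average of $n_i$ independent variables $-\xi/(1+\xi)$, where $\xi=\lambda V_x/b_i$ lies in $[-\frac12,\frac12]$. Its mean is $\E[\xi^2/(1-\xi^2)]$, and its variance is at most $C\lambda^2/(b_i^2n_i)$. So $\bar\delta:=\E\delta_1$ is of order $\kappa^{-2}$, and with conditional probability at least $3/4$,
\[ |\delta_1-\bar\delta|\le C\kappa^{-1}\lambda^{1/8},\qquad|\delta_2|\le C\lambda^{13/8} . \]
Choose
\begin{equation}\label{eq:a}
a=-\frac{s^2}{b_1}\Big(1+\frac1{\bar\delta}\Big),\qquad\psi=\psi_2+\frac{s(1+\delta_2)}{b_1\delta_1}\,\psi_1 .
\end{equation}
The $\varphi_1$ component of $H\psi$ cancels, and
\[ H\psi=\Big[-b_2\delta_2+(1+\delta_2)\frac{s^2}{b_1}\Big(\frac1{\delta_1}-\frac1{\bar\delta}\Big)\Big]\varphi_2 . \]
Here $s^2/b_1\le C\lambda^{3/2}/\kappa$ and $|\delta_1^{-1}-\bar\delta^{-1}|\le C\kappa^3\lambda^{1/8}$, while $\|\psi\|\ge\|\psi_2\|\ge2/3$. Thus with probability at least $1/2$ the block has an eigenvalue in
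\[ I=[-C\kappa^2\lambda^{13/8},\,C\kappa^2\lambda^{13/8}] . \]
There are at least $cN\lambda^{5/4}$ blocks, which gives \eqref{eq:low}.

It remains to arrange \eqref{eq:hyp}. Take many blocks, with parameters $(s,b_1,b_2)$ becoming equidistributed in the box \eqref{eq:box}. The eigenvalues of a block are $b_i$, with multiplicity $n_i-1$, and $a/2\pm(s^2+a^2/4)^{1/2}$. At fixed $b_1$ we have $|\partial_sa|=2|a|/s\le C\kappa\lambda^{1/4}$, so the last two eigenvalues have $s$-derivatives $\pm1+o(1)$. The four families lie in disjoint intervals. Their limiting densities per site are at most $1/2$ for $b_2$, at most $n_1/(n_2\kappa\lambda)=o(1)$ for $b_1$, and at most $1/4+o(1)$ for the other two. The empirical distribution functions converge uniformly, so \eqref{eq:hyp} holds once there are enough blocks. Finally, the absolute row sums of $A$ are bounded, whence $R\le Cn_2$.\qed

\section{Weak GOE and GUE disorder}

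We prove part 3 of Theorem~\ref{thm:weak}. Again we may assume $I\subset[-\lambda^2,\lambda^2]$. Let $V'$ be an independent copy of $V$, and set
\[ H'=H+\lambda V',\qquad G=(H'-z)^{-1},\qquad m=\E\tr G,\qquad\operatorname{Im}z=\lambda^2 . \]
The Poincar\'e inequality gives $\operatorname{Var}(\tr G)\le C\lambda^{-6}N^{-2}\le C\lambda^4$. Gaussian integration by parts gives the usual identity \cite{PS}
\[ (A-z-2\lambda^2m)\,\E G=1+2\lambda^2\,\E\big[(\tr G-m)G+\epsilon N^{-1}G^2\big], \]
with $\epsilon=1$ for the GOE and $\epsilon=0$ for the GUE. The last expectation has norm at most $C$. Hence $|m-\tr(A-z-2\lambda^2m)^{-1}|\le C$, and \eqref{eq:hyp} yields $\operatorname{Im}m\le C$.

By continuity we can fix $\operatorname{Re}z$ so that $\operatorname{Re}(z+\lambda^2m)=0$. Then $|z+\lambda^2m|\le C\lambda^2$. Put
\[ B=\lambda^2\operatorname{Im}G=\lambda^4G^*G,\qquad\Omega=\{|\tr G-m|>1\}. \]
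Then $\|B\|\le1$, $\E\tr B\le C\lambda^2$ and $\P(\Omega)\le C\lambda^4$.

Condition on $H$, and let $\psi$ be a unit eigenvector with eigenvalue $e\in I$, real in the GOE case. The Schur complement formula reads
\[ \langle\psi,G\psi\rangle^{-1}=e-z+\lambda\langle\psi,V'\psi\rangle-\lambda^2\langle h,G^\psi h\rangle . \]
Here $G^\psi$ is the resolvent of the compression of $H'$ to $\psi^\perp$, and $h$ is the component of $V'\psi$ in $\psi^\perp$. The vector $h$ is Gaussian with covariance $1/N$, and is independent of $G^\psi$. So, given $G^\psi$, the last quadratic form has mean $N^{-1}\Tr G^\psi$ and variance at most $2/(N\lambda^4)\le2$. By interlacing, $|N^{-1}\Tr G^\psi-\tr G|\le C/(N\lambda^2)$. Also $\langle\psi,V'\psi\rangle$ is centered, with variance at most $2/N$.

It follows that, with conditional probability at least $1/2$, either $\Omega$ occurs or $|\langle\psi,G\psi\rangle|\ge c\lambda^{-2}$. In the second case $\langle\psi,B\psi\rangle=\lambda^4\|G\psi\|^2\ge c^2$. Summing over the eigenvectors,
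\[ \E\,\N(I;H)\le C\,\E\Tr\big(\one_I(H)(B+\one_\Omega)\big). \]
Now condition instead on $H'$. This fixes $B$ and $\Omega$, and $H$ is distributed as $(A+H')/2+2^{-1/2}\lambda V$. Part 2 of Lemma~\ref{lem:sub} bounds the right side by
\[ C\lambda^{-1}N|I|\big((\E\tr B)^{1/2}+\P(\Omega)\big)\le CN|I| . \]
This completes the proof.\qed

\section{A bounded operator with positive commutator}\label{sec:tech}

It remains to prove Lemma~\ref{lem:key}. If $K=0$, then $Y(p)$ vanishes on a set of positive measure, so $T=0$. Assume therefore that $K>0$.

We work in the space of $L^2$ functions on $\R^n$ with values in the tensor product. There $H=H(x)\otimes1$ acts by multiplication, and in the Fourier variable it is $A+i\sum_kM_k\partial_{p_k}$. Let $\Theta(p)$ be a bounded Lipschitz function, whose values are Hermitian matrices acting on the second factor. On functions with compact support in $x$,
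\begin{equation}\label{eq:com}
H\Theta-\Theta H=i\,\mathcal D\Theta,\qquad\text{where}\quad\mathcal D\Theta:=\sum_kM_k\otimes\partial_{p_k}\Theta .
\end{equation}
The matrix $A$ has dropped out. For $\Theta=Y$ the right side would be $iT$, but $Y$ is unbounded and has to be truncated.

\begin{lemma}\label{lem:trunc}
For each $r>0$ there is a function $\Theta_r$, Lipschitz uniformly in $r$, such that $0\le\Theta_r\le4r$ and, for almost every $p$,
\[ \mathcal D\Theta_r(p)\ge\one_{\{\|Y(p)\|\le r\}}\,T . \]
\end{lemma}

\begin{proof}
Let $y_-(p)$ and $y_+(p)$ be the least and greatest eigenvalues of $Y(p)$. Both are Lipschitz. At a point where $y_\pm$ is differentiable, $\partial_{p_k}y_\pm=\langle v,M_k'v\rangle$ for any corresponding unit eigenvector $v$, because $\langle v,Y(\cdot)v\rangle-y_\pm$ has an extremum there. So for every vector $u$,
\begin{equation}\label{eq:mono}
\Big\langle u,\sum_k(\partial_{p_k}y_\pm)M_k\,u\Big\rangle=\langle u\otimes v,T(u\otimes v)\rangle\ge0 .
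\end{equation}
With $h(t)=\min(1,\max(0,t))$, define scalar cutoffs
\[ \theta_-=h(y_-/r+2),\qquad\theta_+=h(y_+/r-1). \]
By \eqref{eq:mono}, the matrices $E_\pm=\sum_k(\partial_{p_k}\theta_\pm)M_k$ are positive semidefinite almost everywhere. Set
\[ \Theta_r=\theta_-\,(F+2r),\qquad F=(1-\theta_+)Y+2r\theta_+ . \]
We have $F\le2r$ everywhere, and $F\ge-2r$ where $y_-\ge-2r$. Since $\theta_-$ vanishes elsewhere, $0\le\Theta_r\le4r$. The product rule gives
\[ \mathcal D\Theta_r=E_-\otimes(F+2r)+\theta_-E_+\otimes(2r-Y)+\theta_-(1-\theta_+)\,T . \]
The first term vanishes unless $y_-\ge-2r$, and the second vanishes unless $y_+\le2r$. Both are therefore positive semidefinite. The third is positive semidefinite, and equals $T$ when $\|Y\|\le r$. In the same product rule for $\partial_{p_k}\Theta_r$, the derivatives of $\theta_\pm$ are $O(1/r)$ and multiply matrices of norm at most $4r$. This gives the uniform Lipschitz bound.
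\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\Theta=\sum_{j\ge0}4^{-j}\Theta_{2^{j+1}K}$. It is Lipschitz, and $\|\Theta\|\le16K$. Retaining in $\mathcal D\Theta$ the first term for which $\|Y(p)\|\le2^{j+1}K$, we find
\[ \mathcal D\Theta\ge\omega^{-1}T,\qquad\omega(p)=1+\|Y(p)\|^2/K^2 . \]
We may assume that $I$ is bounded; let $e$ be its midpoint. Let $\Psi$ belong to the range of $\one_I(H)$ and have compact support in $x$. Such functions are dense in that range. Replacing $H$ by $H-e$ in \eqref{eq:com} gives
\[ \|\omega^{-1/2}T^{1/2}\Psi\|^2\le\langle\Psi,(\mathcal D\Theta)\Psi\rangle\le2\|\Theta\|\,\|(H-e)\Psi\|\,\|\Psi\|\le16K|I|\,\|\Psi\|^2 . \]
Passing to adjoints, we obtain $\|\one_I(H)T^{1/2}\omega^{-1/2}\|^2\le16K|I|$. Apply this operator to the function whose Fourier transform is $\omega^{1/2}\hat f\,\phi$. That function has squared norm $2\|\phi\|^2$, and its image is $f\,\one_I(H)T^{1/2}\phi$.
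\end{proof}

\section{Discussion}

\noindent{\bf Sharpness of the estimates}\quad
Theorem~\ref{thm:const} and part 1 of Theorem~\ref{thm:weak} are sharp up to logarithms, and part 3 of Theorem~\ref{thm:weak} is sharp up to a constant. We have not shown that the logarithms are needed. They originate in \eqref{eq:nck}, \eqref{eq:log}, and the sum over $k$ following \eqref{eq:tau}. For diagonal disorder the bounds are uniform in the volume when $R$ is bounded. For base matrices with no spatial structure they retain a factor $\log^2N$. Whether $\sqrt{\log 2N}$ can be removed from the right side of \eqref{eq:pos} is left open.

\medskip\noindent{\bf Stabilization}\quad
Without positive type, $\W_1$ and $\W_\infty$ can differ greatly. Let $V=g\cdot\boldsymbol\sigma$, where $\boldsymbol\sigma$ is the triple of Pauli matrices. The eigenvalues of $A+V$ have the form $a_0\pm|g+a|$ with $a\in\R^3$, so $\W_1<\infty$. But $\Tr V=0$ gives $\sigma_{1,2}=0$, and so $\W_2=\infty$. Theorem~\ref{thm:const} does not determine $\W_1$ for such covariances.

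\medskip\noindent{\bf Other distributions}\quad
Lemma~\ref{lem:key} applies to any joint density $|f|^2$ with $K<\infty$, including those of dependent variables. The proof of Theorem~\ref{thm:weak} uses the Gaussian law in an essential way, through the conditioning in Lemma~\ref{lem:poly}. It would be of interest to know whether $3/8$ is also the correct exponent for every bounded, compactly supported single-site density.

\end{document}
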